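\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\begin{center}
\LARGE\bf The switching element for a tridiagonal pair
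\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small
\begin{center}\bf Abstract\end{center}
Consider a tridiagonal pair $A,A^*$ on a vector space $V$ over any field, and
list the eigenspaces of $A$ and $A^*$ in standard order as $\{V_i\}_{i=0}^d$
and $\{V^*_i\}_{i=0}^d$. For a Leonard pair, Nomura and Terwilliger found a
polynomial in $A$, the switching element, that carries $V^*_0$ onto $V^*_d$.
They later proved that no other tridiagonal pair admits such a polynomial.
We attach to every tridiagonal pair a canonical algebra $\cC$, which for a
Leonard pair consists of the polynomials in $A$. We prove that $\cC$ is
commutative and that $V$ is its regular module. We then show that exactly one
$S\in\cC$ acts as the identity on $V_0$ and sends $V^*_0$ into $V^*_d$.
This element is invertible, preserves each $V_i$, and sends
$V^*_0+\cdots+V^*_i$ onto $V^*_d+\cdots+V^*_{d-i}$ for all $i$.
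Thus every tridiagonal pair has a switching element.
\end{quote}

\section{Tridiagonal pairs}

Throughout, $\K$ is an arbitrary field and $V$ is a nonzero finite-dimensional
vector space over $\K$. The objects that we study are defined as follows.

\begin{definition}\cite{ITT}\label{def:TD}
Elements $A,A^*$ of $\End(V)$ form a {\em tridiagonal pair} if they are
diagonalizable and have the following properties.
\begin{itemize}
\item[(i)] The eigenspaces of $A$ can be listed as $\{V_i\}_{i=0}^d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$.
\item[(ii)] The eigenspaces of $A^*$ can be listed as $\{V^*_i\}_{i=0}^\delta$
so that $AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$.
\item[(iii)] Only $0$ and $V$ are invariant under both $A$ and $A^*$.
\end{itemize}
A subspace whose index is out of range is read as $0$.
\end{definition}

\begin{note}
A star is only a label in this paper; it never indicates an adjoint.
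\end{note}

One has $d=\delta$, and $V_i$, $V^*_i$, $V_{d-i}$, $V^*_{d-i}$ share a
dimension $\rho_i$ \cite[Lemma 4.5, Corollary 5.7]{ITT}. The sequence
$\{\rho_i\}_{i=0}^d$ is the {\em shape}. The pair is {\em sharp} if $\rho_0=1$,
and it is a {\em Leonard pair} if $\rho_i=1$ for all $i$.

For a Leonard pair, Nomura and Terwilliger \cite{NT:switch} proved that a
unique polynomial $S$ in $A$ acts as the identity on $V_0$ and sends $V^*_0$
to $V^*_d$. They named it the switching element and characterized it by its
action on certain flags and decompositions. In \cite[Theorem 5.2]{NT:split}
they showed that this result cannot be extended as it stands: if a nonzero
polynomial in $A$ sends $V^*_0$ into $V^*_d$, then $A,A^*$ is a Leonard pair.
For general tridiagonal pairs, Bockting-Conrad \cite{BC} constructed a
canonical map from one split decomposition to another. That map fixes one of
the four standard flags and sends a second to a third, with no condition on
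the fourth.

Here is an outline of our results; the precise statements are Theorems
\ref{thm:A} and \ref{thm:B}. We consider the pairs $X,X^*$ for which $X+sX^*$
commutes with $A+sA^*$ identically in $s$, and we let $\cC$ be the algebra
generated by all such $X$. We show that $\cC$ is commutative, that each nonzero
vector in $V^*_0$ generates $V$ freely over $\cC$, and that the degree
filtration of $\cC$ corresponds to the flag
$\{V^*_0+\cdots+V^*_i\}_{i=0}^d$. With $\cC$ in place of the polynomials in
$A$, the existence and uniqueness of $S$ then hold for every tridiagonal pair,
as do the characterizations of $S$. Nothing is assumed about the field, the
shape, or the type of the eigenvalues. We go on to describe some group
commutators, to exhibit $S$ as an orthogonal polynomial in several variables,
and to show that the shape of a sharp pair is the Hilbert function of a
Gorenstein algebra. The closed formulas of \cite{NT:switch} for all the
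eigenvalues and matrix entries of $S$ are not extended here; see Problem
\ref{prob:eig}.

Our method is indebted to the following work. Commuting families that are
linear in a parameter go back to Dolan and Grady \cite{DG}. For the
$q$-Onsager algebra, Baseilhac and Koizumi \cite{BK} and Baseilhac and Shigechi
\cite{BS} obtained four commuting families, now called alternating, from the
reflection equation. For $q$ not a root of unity, Terwilliger \cite{T:ACE}
proved a PBW theorem for these families. Zhu \cite{Zhu} recently proved further
PBW theorems and showed that each family generates a maximal commutative
subalgebra of the $q$-Onsager algebra. The action of alternating elements on
the decompositions of a tridiagonal pair is described by Terwilliger
\cite{T:alt} for $q$-Serre type and by Lee \cite{Lee} for the Onsager algebra.
Our quadruples $K_m$ are a version of the alternating elements that does not
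involve $q$. Proposition \ref{prop:comm} is modeled on the relations of
\cite{BS}, and Lemma \ref{lem:exchange} on the reduction rules of \cite{T:ACE}.
The construction and proofs below are independent of these papers, and they
also cover Racah type, Bannai--Ito type, and roots of unity. Theorem
\ref{thm:A} is analogous to the theorem of Mukhin, Tarasov, and Varchenko
\cite{MTV} that certain Bethe algebras act by their regular representation.

\section{Tridiagonal systems}

Fix a tridiagonal pair as in Definition \ref{def:TD}. We assume $d\geq1$, since
otherwise $\dim V=1$. Write $\theta_i$ for the eigenvalue of $A$ on $V_i$, and
$E_i$ for the projection onto $V_i$ along the other eigenspaces. Define
$\theta^*_i$, $E^*_i$ likewise. The sequence
$\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ is called a {\em tridiagonal
system}. Three more tridiagonal systems arise from $\Phi$. In $\Phi^*$ the
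starred and unstarred objects are exchanged, in $\Phi^\downarrow$ the order of
the $E^*_i$ is reversed, and in $\Phi^\Downarrow$ the order of the $E_i$ is
reversed.

We write $[Y,Y']=YY'-Y'Y$. An element $Y\in\End(V)$ is {\em $A$-tridiagonal}
(resp.\ {\em $A^*$-tridiagonal}) if $E_iYE_j=0$ (resp.\ $E^*_iYE^*_j=0$)
whenever $|i-j|>1$.

\begin{definition}
The flags $[0]$, $[D]$, $[0^*]$, $[D^*]$ have the following components for
$0\le i\le d$:
\begin{align*}
[0]_i&=E_0V+\cdots+E_iV, & [D]_i&=E_dV+\cdots+E_{d-i}V,\\
[0^*]_i&=E^*_0V+\cdots+E^*_iV, & [D^*]_i&=E^*_dV+\cdots+E^*_{d-i}V.
\end{align*}
For $z\in\{0^*,D^*\}$ and $w\in\{0,D\}$, the sequence $[zw]$ has components
$[zw]_i=[z]_i\cap[w]_{d-i}$. We abbreviate $U_i=[0^*D]_i$. Images and
inclusions of such sequences are taken componentwise.
\end{definition}

\begin{lemma}{\rm\cite[Theorem 4.6]{ITT}}\label{lem:split}
For $z,w$ as above, $V$ is the direct sum of the components of $[zw]$, and
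\[
[z]_i=[zw]_0+\cdots+[zw]_i,\qquad [w]_{d-i}=[zw]_i+\cdots+[zw]_d.
\]
Moreover $(A-\theta_iI)U_i\subseteq U_{i+1}$ and
$(A^*-\theta^*_iI)U_i\subseteq U_{i-1}$ for $0\le i\le d$.
\end{lemma}

\begin{lemma}\label{lem:beta}
There are $\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\K$ such that for
$|i-j|=1$,
\[
\theta_i^2-\beta\theta_i\theta_j+\theta_j^2-\gamma(\theta_i+\theta_j)=\varrho,
\qquad
\theta_i^{*2}-\beta\theta^*_i\theta^*_j+\theta_j^{*2}
-\gamma^*(\theta^*_i+\theta^*_j)=\varrho^*.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 10.1]{ITT} the scalars can be chosen so that
\begin{align*}
[A,\,A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*]&=0,\\
[A^*,\,A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A]&=0.
\end{align*}
Place the first equation between $E_i,E_j$ and the second between
$E^*_i,E^*_j$. For $|i-j|=1$ both $E_iA^*E_j$ and $E^*_iAE^*_j$ are nonzero
\cite[Lemma 2.4]{ITT}, so the assertion follows.
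\end{proof}

We fix one choice of these scalars. Let $\cA$ be the subalgebra of $\End(V)$
generated by $A,A^*$, and let $\LL$ be its center.

\begin{lemma}{\rm\cite{IT}}\label{lem:sharpen}
The center $\LL$ is a field, and $A,A^*$ is a sharp tridiagonal pair on the
$\LL$-vector space $V$.
\end{lemma}

Suppose that $\Phi$ is sharp. A map that commutes with $A$ and $A^*$ has the
eigenvector spanning $E^*_0V$, so by irreducibility it is a scalar. Hence
$\LL=\K$, and $\cA=\End(V)$ by the density theorem.

\section{The companion algebra}

In this section we define $\cC$ and state the two main theorems.

\begin{definition}\label{def:pair}
A {\em companion pair} is an ordered pair $(X,X^*)$ of elements of $\cA$ such
that
\begin{equation}\label{eq:pair}
[X,A]=0,\qquad [X^*,A^*]=0,\qquad [X,A^*]=[A,X^*].
\end{equation}
Equivalently, $X+sX^*$ commutes with $A+sA^*$ for an indeterminate $s$.
\end{definition}

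\begin{definition}
Let $\cW$ be the set of first entries of companion pairs. The {\em companion
algebra} $\cC$ is the subalgebra of $\cA$ generated by $\cW$. Put $\cC_0=\LL$,
and for $i\geq1$ let $\cC_i$ be the span of the products of $i$ elements of
$\cW$.
\end{definition}

The set $\cW$ is an $\LL$-subspace containing $I$ and $A$. Note that $\cW$,
$\cC$, $\cC_i$ are the same for $\Phi$, $\Phi^\downarrow$, $\Phi^\Downarrow$.

\begin{theorem}\label{thm:A}
For every tridiagonal system $\Phi$ and every nonzero $v\in E^*_0V$, the
following hold.
\begin{itemize}
\item[\rm(i)] $\cC$ is commutative, and it contains each element of $\End(V)$
that commutes with $\cW$.
\item[\rm(ii)] The map $\cC\to V$, $Y\mapsto Yv$ is a bijection.
\item[\rm(iii)] $\cC_iv=[0^*]_i$ for $0\le i\le d$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:B}
For every tridiagonal system $\Phi$ there is a unique $S\in\cC$ such that
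\begin{equation}\label{eq:S}
SE^*_0V\subseteq E^*_dV,\qquad SE_0=E_0.
\end{equation}
The element $S$ is invertible. For nonzero $Y\in\End(V)$ the following are
equivalent.
\begin{itemize}
\item[\rm(i)] $Y\in\LL S$.
\item[\rm(ii)] $Y$ commutes with $\cW$, and $Y[0]\subseteq[0]$,
$Y[D]\subseteq[D]$, $Y[0^*]\subseteq[D^*]$.
\item[\rm(iii)] $Y$ commutes with $\cW$, and $Y[0^*0]\subseteq[D^*0]$,
$Y[0^*D]\subseteq[D^*D]$.
\item[\rm(iv)] $Y\in\cC$ and $YE^*_0V\subseteq E^*_dV$.
\end{itemize}
When they hold, all the inclusions in {\rm(ii)--(iv)} are equalities.
\end{theorem}

We call $S$ the {\em switching element} for $\Phi$.

\begin{note}
For a Leonard pair, Theorem \ref{thm:A}(ii) gives $\dim\cC=d+1$, so $\cC$
consists of the polynomials in $A$. The inclusions in (ii) or (iii) force $Y$
to commute with $A$, so in this case the requirement that $Y$ commute with
$\cW$ is redundant. Thus $S$ is the element of \cite[Definition 5.1]{NT:switch},
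and Theorem \ref{thm:B} specializes to
\cite[Theorems 6.7, 9.1, 10.1]{NT:switch}.
\end{note}

\begin{example}
Assume that $\K$ has characteristic other than $2$, and pick distinct
$c_1,c_2\in\K\setminus\{1,-1\}$. For $j=1,2$ let $A_j$, $A^*_j$, $S_j$ act on
the $j^{\rm th}$ factor of $V=\K^2\otimes\K^2$ as
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}c_j&1-c_j\\1+c_j&-c_j\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&\frac{c_j+1}{c_j-1}\end{pmatrix},
\]
respectively. Put $A=A_1+A_2$ and $A^*=A^*_1+A^*_2$, with eigenvalues ordered
$2,0,-2$. This is a tridiagonal pair of shape $(1,2,1)$. For irreducibility,
note that $\sum_iE_iA^*E_i=c_1A_1+c_2A_2$, so $\cA$ contains every diagonal
matrix, and that $1\pm c_j\neq0$. Each $(A_j,A^*_j)$ is a companion pair.
Hence $S_1S_2$ lies in $\cC$, and it satisfies \eqref{eq:S}. So $S=S_1S_2$.
This map has two distinct eigenvalues on $E_1V$, and is therefore not a
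polynomial in $A$. The map $u\otimes u'\mapsto u'\otimes u$ fixes $[0]$, $[D]$,
$[0^*]$. Consequently the commutation requirement in Theorem
\ref{thm:B}(ii),(iii) cannot be dropped.
\end{example}

Replacing $\K$ by $\LL$ does not change $\cA$, $\cW$, or the $\cC_i$, and a map
that commutes with $\cW$ is $\LL$-linear. By Lemma \ref{lem:sharpen}, it is
therefore enough to prove both theorems in the sharp case.
{\em From now on $\Phi$ is sharp and $v$ is a fixed nonzero vector in
$E^*_0V$.} The conditions \eqref{eq:pair} are preserved when starred and
unstarred objects are exchanged. We refer to this symmetry as {\em duality}.

\section{The algebra $T$}

Our arguments rest on a structure theorem of Nomura and Terwilliger, which we
now recall.

\begin{definition}\cite[Definition 2.4]{NT:structure}
The $\K$-algebra $T$ has generators $\{e_i\}_{i=0}^d$, $\{e^*_i\}_{i=0}^d$ and
the following relations. Each of the two families consists of orthogonal
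idempotents with sum $1$, and
\[
e^*_ia^ke^*_j=0,\qquad e_ia^{*k}e_j=0\qquad(0\le k<|i-j|),
\]
where $a=\sum_i\theta_ie_i$ and $a^*=\sum_i\theta^*_ie^*_i$. We write $\cD$
(resp.\ $\cD^*$) for the subalgebra generated by $a$ (resp.\ $a^*$).
\end{definition}

The space $V$ is an irreducible $T$-module on which $e_i,e^*_i$ act as
$E_i,E^*_i$.

\begin{lemma}{\rm\cite[Theorem 2.6, Corollary 4.5]{NT:structure}}\label{lem:NT}
The following hold.
\begin{itemize}
\item[\rm(i)] The algebra $e^*_0Te^*_0$ is generated by $e^*_0\cD e^*_0$.
\item[\rm(ii)] For $0\le r,s\le d$,
$\;e^*_r\cD\cD^*\cD e^*_s=\sum_{0\le t\le(r+s)/2}e^*_r\cD e^*_t\cD e^*_s$.
\end{itemize}
\end{lemma}

The next proof adapts that of \cite[Proposition 4.6]{NT:structure}.

\begin{lemma}\label{lem:E1}
If $u\in E^*_1V$ and $E^*_0A^ku=0$ for all $k\geq0$, then $u=0$.
\end{lemma}

\begin{proof}
The space $e^*_0Te^*_1$ is the sum of the spaces
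$e^*_{t_0}\cD e^*_{t_1}\cdots\cD e^*_{t_n}$ with $n\geq1$, $t_0=0$, $t_n=1$.
If $2t_i>t_{i-1}+t_{i+1}$ for some $i$ with $0<i<n$, then Lemma
\ref{lem:NT}(ii) lets us replace $t_i$ by smaller values. By induction on
$\sum_it_i$, only convex sequences $\{t_i\}$ are needed. For these
$t_i\le i/n$, so $t_{n-1}=0$. Hence $e^*_0Te^*_1=e^*_0Te^*_0\cD e^*_1$, and
$e^*_0Tu=0$. Thus $Tu\neq V$, which forces $u=0$.
\end{proof}

\section{Companion quadruples}

In this section we extend each companion pair by two more operators. For a
companion pair $(X,X^*)$ define
\[
Z=XA^*-AX^*=A^*X-X^*A.
\]
The two expressions agree by \eqref{eq:pair}. Duality sends $Z$ to $-Z$.

\begin{lemma}\label{lem:Z}
The following hold for a companion pair $(X,X^*)$.
\begin{itemize}
\item[\rm(i)] $X^*$ is $A$-tridiagonal and $X$ is $A^*$-tridiagonal.
\item[\rm(ii)] $[Z,A^*]$ is $A$-tridiagonal and $[Z,A]$ is $A^*$-tridiagonal.
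\item[\rm(iii)] $E^*_0[Z,Y]E^*_0=0$ for each $Y$ that commutes with $A$ and $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): By \eqref{eq:pair}, $(\theta_i-\theta_j)E_iX^*E_j=[X,E_iA^*E_j]$, and this
is zero for $|i-j|>1$. The other assertion is dual.

(ii): By \eqref{eq:pair},
\[
[Z,A^*]=[A,X^*]A^*-[A,A^*]X^*=A^*AX^*-X^*AA^*.
\]
By (i), $E_i[Z,A^*]E_j$ vanishes for $|i-j|>2$. For $|i-j|=2$ it equals
$\theta_kE_i[A^*,X^*]E_j=0$, where $k=(i+j)/2$. The other assertion is dual.

(iii): Since $\rho_0=1$, there is $\chi\in\K$ with
$X^*E^*_0=E^*_0X^*=\chi E^*_0$. Put $Z'=\theta^*_0X-\chi A$. The two
expressions for $Z$ give $ZE^*_0=Z'E^*_0$ and $E^*_0Z=E^*_0Z'$. Hence
$E^*_0[Z,Y]E^*_0=E^*_0[Z',Y]E^*_0=0$.
\end{proof}

\begin{definition}
A {\em companion quadruple} is a sequence $K=(X,X^*,H,H^*)$ in $\End(V)$ such
that $(X,X^*)$ is a companion pair and
\begin{equation}\label{eq:quad}
H-H^*=[A,X^*],\qquad AH^*=HA,\qquad A^*H=H^*A^*.
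\end{equation}
We say that $K$ {\em extends} $(X,X^*)$.
\end{definition}

An example is $K_0=(A,A^*,AA^*,A^*A)$. The definition is invariant under
duality, and one may add the same scalar to $H$ and $H^*$. It is immediate from
\eqref{eq:pair} that \eqref{eq:quad} holds if and only if
\begin{equation}\label{eq:N}
H=AX^*+N=XA^*+N^*,\qquad H^*=X^*A+N=A^*X+N^*
\end{equation}
for some $N$ commuting with $A$ and some $N^*$ commuting with $A^*$. In this
case $N-N^*=Z$.

\begin{proposition}\label{prop:extend}
Every companion pair is extended by a companion quadruple.
\end{proposition}

\begin{proof}
By \eqref{eq:N} it suffices to find $N$ such that $[N,A]=0$ and $[N-Z,A^*]=0$.
We do this by showing that a certain first-order deformation of the $T$-module
$V$ splits.

Let $V_\epsilon=V\oplus\epsilon V$ with $\epsilon^2=0$, and put
$Q=I+\epsilon Z$. Let $e_i$ act on $V_\epsilon$ as $E_i$, and let $e^*_i$ act
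as $QE^*_iQ^{-1}$. By Lemma \ref{lem:Z}(ii), the map
$QA^*Q^{-1}=A^*+\epsilon[Z,A^*]$ is $A$-tridiagonal and the map
$Q^{-1}AQ=A-\epsilon[Z,A]$ is $A^*$-tridiagonal. So the relations of $T$ hold,
and $V_\epsilon$ is a $T$-module. The submodule $\epsilon V$ and the quotient
$V_\epsilon/\epsilon V$ are both isomorphic to $V$.

Put $w=Qv$, so that $e^*_0w=w$. For $k\geq0$, Lemma \ref{lem:Z}(iii) gives
\[
e^*_0a^ke^*_0w=QE^*_0\bigl(A^k-\epsilon[Z,A^k]\bigr)v=QE^*_0A^kv\in\K w.
\]
By Lemma \ref{lem:NT}(i) we get $e^*_0Tw=\K w$. The vector $\epsilon v$ is
fixed by $e^*_0$ and is not in $\K w$, so it is not in $Tw$. Since $\epsilon V$
is irreducible, $Tw\cap\epsilon V=0$. Since $V$ is irreducible, the projection
$Tw\to V_\epsilon/\epsilon V=V$ is then an isomorphism of $T$-modules. Its
inverse has the form $I+\epsilon N$ with $N\in\End(V)$. This inverse
intertwines the actions of $a$ and $a^*$, which means that $AN=NA$ and
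$A^*N+[Z,A^*]=NA^*$.
\end{proof}

\section{The successor of a companion quadruple}

In this section we use a companion quadruple to produce a new companion pair.
Let $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ be commuting indeterminates. For a
companion quadruple $K$ write
\[
K(\lambda)=\lambda_1X+\lambda_2X^*+\lambda_3H+\lambda_4H^*.
\]
When a second quadruple $K'$ is present, its data carry a prime.

\begin{lemma}\label{lem:corner}
If $K,K'$ are companion quadruples with $[X,X']=0$, then
$E^*_0[K(\lambda),K'(\lambda)]E^*_0=0$.
\end{lemma}

\begin{proof}
Since $\rho_0=1$, any $A^*$-tridiagonal $P,P'$ satisfy
\[
E^*_0[P,P']E^*_0=E^*_0PE^*_1P'E^*_0-E^*_0P'E^*_1PE^*_0.
\]
By \eqref{eq:N}, for $i\neq j$ we have
$E^*_iK(\lambda)E^*_j=(\lambda_1+\lambda_3\theta^*_j+\lambda_4\theta^*_i)E^*_iXE^*_j$,
and similarly for $K'$. It follows that $E^*_0[K(\lambda),K'(\lambda)]E^*_0$
is a multiple of $E^*_0[X,X']E^*_0$.
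\end{proof}

\begin{lemma}\label{lem:base}
For every companion quadruple $K$ we have $[K(\lambda),K_0(\lambda)]=0$.
In particular,
\begin{equation}\label{eq:Xi}
[H,A^*A]+[H^*,AA^*]=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $G=H-H^*=[X,A^*]$ and $G_0=[A,A^*]$. In $[K(\lambda),K_0(\lambda)]$, the
coefficients of $\lambda_1^2$, $\lambda_1\lambda_2$, $\lambda_2^2$ vanish by
\eqref{eq:pair}. By \eqref{eq:quad}, the coefficients of $\lambda_1\lambda_3$,
$\lambda_1\lambda_4$, $\lambda_3^2$ are
\begin{align*}
[X,AA^*]+[H,A]&=AG+AH^*-AH=0,\\
[X,A^*A]+[H^*,A]&=GA+H^*A-HA=0,\\
[H,AA^*]&=AH^*A^*-AH^*A^*=0.
\end{align*}
The coefficients of $\lambda_2\lambda_4$, $\lambda_2\lambda_3$, $\lambda_4^2$
vanish by duality. There remains the coefficient of $\lambda_3\lambda_4$, which
is
\[
[H,A^*A]+[H^*,AA^*]=[G,A^*A]-[G,AA^*]=[G_0,G].
\]
Both $G_0$ and $G$ are $A^*$-tridiagonal, and $E^*_iG_0E^*_i=E^*_iGE^*_i=0$ for
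all $i$. So $E^*_i[G_0,G]E^*_j=0$ unless $|i-j|\in\{0,2\}$. If $|i-j|=2$ and
$k=(i+j)/2$, then
\[
E^*_i[G_0,G]E^*_j
=(\theta^*_k-\theta^*_i)(\theta^*_j-\theta^*_k)E^*_i[A,X]E^*_j=0.
\]
Thus $[G_0,G]$ commutes with $A^*$, and by duality it commutes with $A$.
It is therefore a scalar, and this scalar is zero by Lemma \ref{lem:corner}.
\end{proof}

\begin{definition}
The {\em successor} of a companion quadruple $K$ is the pair
$(\widehat X,\widehat X^*)$ given by
\begin{align}
\widehat X&=AH-\beta AH^*+H^*A-\gamma(H^*+AX^*)-\gamma^*AX-\varrho X^*,
\label{eq:succ}\\
\widehat X^*&=A^*H^*-\beta A^*H+HA^*-\gamma^*(H+A^*X)-\gamma A^*X^*-\varrho^*X.
\label{eq:succs}
\end{align}
\end{definition}

\begin{lemma}\label{lem:succ}
The successor of a companion quadruple is a companion pair.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, $\widehat X$ is the sum of
\[
A^2X^*-\beta AX^*A+X^*A^2-\gamma(AX^*+X^*A)-\varrho X^*
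\]
and $(2-\beta)AN-\gamma N-\gamma^*AX$. The first summand commutes with $A$ by
Lemmas \ref{lem:beta} and \ref{lem:Z}(i), and the second clearly does. So
$[\widehat X,A]=0$, and dually $[\widehat X^*,A^*]=0$.

Now expand $[\widehat X,A^*]+[\widehat X^*,A]$, with $G,G_0$ as in the previous
proof. The terms free of the five scalars sum to
\[
[AH+H^*A,A^*]+[A^*H^*+HA^*,A]=[H,A^*A]+[H^*,AA^*],
\]
which is zero by \eqref{eq:Xi}. By \eqref{eq:pair} and \eqref{eq:quad}, the
coefficients of $-\beta$, $-\gamma$, $-\varrho$ are
\begin{align*}
[AH^*,A^*]+[A^*H,A]&=A(H^*A^*-A^*H)+A^*(HA-AH^*)=0,\\
[H^*+AX^*,A^*]+[A^*X^*,A]&=(A^*G+G_0X^*)-(G_0X^*+A^*G)=0,\\
[X^*,A^*]&=0.
\end{align*}
The coefficients of $-\gamma^*$ and $-\varrho^*$ vanish by duality.
\end{proof}

\begin{definition}\label{def:chain}
Starting from $K_0$, choose companion quadruples $K_m=(X_m,X^*_m,H_m,H^*_m)$
for $m\geq0$ so that $K_{m+1}$ extends the successor of $K_m$. This is possible
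by Proposition \ref{prop:extend} and Lemma \ref{lem:succ}.
\end{definition}

\section{A vanishing criterion}

The following result lets us recognize the zero companion pair from its
behavior on $E^*_0V$.

\begin{proposition}\label{prop:vanish}
Let $(Y,Y^*)$ be a companion pair such that $E^*_0Y^*E^*_0=0$ and
$E^*_0A^kYE^*_0=0$ for all $k\geq0$. Then $Y=Y^*=0$.
\end{proposition}

\begin{proof}
We have $Y^*v=0$ since $Y^*$ commutes with $E^*_0$. We have $Yv\in E^*_1V$ by
Lemma \ref{lem:Z}(i) and the case $k=0$, so $Yv=0$ by Lemma \ref{lem:E1}.

Let $\mathcal Q$ be the set of companion quadruples whose four entries all
annihilate $v$. Any companion pair $(X,X^*)$ with $Xv=X^*v=0$ is extended by a
member of $\mathcal Q$. Indeed, take any extension and add a scalar to $H,H^*$
so that $N^*v=0$; then $Hv=H^*v=0$ by \eqref{eq:N}. It therefore suffices to
show that $\mathcal Q$ contains only the zero quadruple.

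We claim that for $K\in\mathcal Q$ the successor satisfies
$\widehat Xv=\widehat X^*v=0$. By \eqref{eq:succs},
$\widehat X^*v=HA^*v=0$. By \eqref{eq:succ} and \eqref{eq:N},
\[
\widehat Xv=H^*Av=X^*A^2v+ANv=X^*A^2v,
\]
since $Nv=Hv-AX^*v=0$. Apply $X^*A=AX^*-XA^*+A^*X$ first to $v$ and then to
$Av$. This gives $X^*Av=0$ and then $X^*A^2v=-XA^*Av$. The vector $A^*Av$ is a
linear combination of $v$ and $Av$, and $X$ annihilates both. The claim is
proved.

Let $W$ be the common kernel of all entries of all members of $\mathcal Q$.
Pick $u\in W$ and $K\in\mathcal Q$. By the claim, the successor of $K$ is
extended by a member of $\mathcal Q$, so $\widehat Xu=\widehat X^*u=0$. Now
$X$, $X^*$, $H$ annihilate $Au$ by \eqref{eq:pair} and \eqref{eq:quad}, and
$H^*$ annihilates $Au$ by \eqref{eq:succ}. Thus $AW\subseteq W$. The dual
equations give $A^*W\subseteq W$. Since $v\in W$, we conclude that $W=V$.
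\end{proof}

\section{Commutativity}

In this section we show that the quadruples $K_m$ commute with all companion
quadruples.

\begin{lemma}\label{lem:spread}
Let $K,K'$ be companion quadruples with $[X,X']=0$ and $[X^*,X^{*\prime}]=0$.
Then $[K(\lambda),K'(\lambda)]=0$.
\end{lemma}

\begin{proof}
Write $[K(\lambda),K'(\lambda)]=C_0+C_1+C_2$, where $C_j$ is homogeneous of
degree $j$ in $\lambda_3,\lambda_4$. This sum commutes with $K_0(\lambda)$ by
Lemma \ref{lem:base}. So if $C_i=0$ for all $i<j$, then
\begin{equation}\label{eq:Cj}
[C_j,\lambda_1A+\lambda_2A^*]=0.
\end{equation}
Also $E^*_0C_jE^*_0=0$ for each $j$ by Lemma \ref{lem:corner}. We treat
$j=0,1,2$ in turn.

We have $C_0=\lambda_1\lambda_2M$, where $M=[X,X^{*\prime}]+[X^*,X']$. By
\eqref{eq:Cj}, $M$ commutes with $A$ and $A^*$. So $M$ is a scalar, and
$E^*_0ME^*_0=0$ gives $M=0$.

The coefficient of $\lambda_3$ or $\lambda_4$ in $C_1$ has the form
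$\lambda_1Y+\lambda_2Y^*$. By \eqref{eq:Cj}, $(Y,Y^*)$ is a companion pair, and
we know that $E^*_0Y^*E^*_0=0$. By \eqref{eq:N} and $M=0$, in both cases
\[
Y=[N,X']+[X,N'].
\]
Recall that $N=Z+N^*$ and that $N^*$ acts on $E^*_0V$ as a scalar. For
$k\geq0$, Lemma \ref{lem:Z}(iii) gives
\[
E^*_0A^k[N,X']E^*_0=E^*_0[N,A^kX']E^*_0=E^*_0[Z,A^kX']E^*_0=0.
\]
In the same way $E^*_0A^k[X,N']E^*_0=0$. Now $Y=Y^*=0$ by Proposition
\ref{prop:vanish}, so $C_1=0$.

Finally, $C_2$ does not involve $\lambda_1,\lambda_2$. By \eqref{eq:Cj} its
coefficients are scalars, and $E^*_0C_2E^*_0=0$ gives $C_2=0$.
\end{proof}

\begin{proposition}\label{prop:comm}
For $m\geq0$ and every companion quadruple $K'$ we have
$[K_m(\lambda),K'(\lambda)]=0$.
\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=0$ is Lemma \ref{lem:base}. Assume the
result for $K=K_m$. From the coefficients of $\lambda_1\lambda_j$
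$(1\le j\le4)$ we find
\[
[P,X']+[X,P']=0\qquad(P=X,\,X^*,\,H,\,H^*).
\]
Since $X,X'$ commute with $A$, this equation persists when $P,P'$ are replaced
by $AP,AP'$ or by $PA,P'A$. So by \eqref{eq:succ},
\[
[X_{m+1},X']+[X_m,\widehat{X}']=0.
\]
The successor of $K'$ is extended by a companion quadruple, so the second term
is zero by induction. Hence $[X_{m+1},X']=0$, and dually
$[X^*_{m+1},X^{*\prime}]=0$. Lemma \ref{lem:spread} completes the induction.
\end{proof}

\section{The action on the split decomposition}

Our next goal is to show that the $X_m$ generate $V$ from $v$. Let $F_i$ be the
projection onto $U_i$ along the other components of $[0^*D]$. For
$Y\in\End(V)$ and $k\in\mathbb Z$ put
\[
Y^{(k)}=\sum_{i-j=k}F_iYF_j.
\]
By Lemma \ref{lem:split}, $A^{(0)}=\sum_i\theta_iF_i$ and
$A^{*(0)}=\sum_i\theta^*_iF_i$. By the same lemma, $Y^{(k)}=0$ for $k<0$ if $Y$
commutes with $A$, and for $k<-1$ if $Y$ is $A$-tridiagonal. Likewise
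$Y^{(k)}=0$ for $k>0$ if $Y$ commutes with $A^*$, and for $k>1$ if $Y$ is
$A^*$-tridiagonal. So for a companion quadruple $K$ we have
$X=X^{(0)}+X^{(1)}$ and $X^*=X^{*(0)}+X^{*(-1)}$, and \eqref{eq:N} gives
\begin{equation}\label{eq:Hparts}
\begin{aligned}
H-H^{(0)}&=X^{(1)}A^{*(0)}+A^{(0)}X^{*(-1)},\\
H^*-H^{*(0)}&=A^{*(0)}X^{(1)}+X^{*(-1)}A^{(0)}.
\end{aligned}
\end{equation}

\begin{definition}
Assign degree $0$ to each $F_i$, degree $2m+1$ to $X_m,X^*_m$, and degree
$2m+2$ to $H_m,H^*_m$. For $n\geq0$ let $\cT_n$ be the span of the products of
these elements with total degree at most $n$. Put $\cT_{-1}=0$.
\end{definition}

Observe that $\cT_n\cT_{n'}\subseteq\cT_{n+n'}$ and that $\cT_n$ is closed under
$Y\mapsto Y^{(k)}$. Since $A,A^*\in\cT_1$, the union of the spaces $\cT_nv$ is
$V$.

\begin{lemma}\label{lem:lead}
For $m\geq0$ we have $X_m-X_m^{(1)}\in\cT_{2m}$.
\end{lemma}

\begin{proof}
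We must show $X_m^{(0)}\in\cT_{2m}$. This is clear for $m=0$, so assume
$m\geq1$. By \eqref{eq:Hparts}, $H_{m-1}$ and $H^*_{m-1}$ are congruent modulo
$\cT_{2m-1}$ to $H^{(0)}_{m-1}$ and $H^{*(0)}_{m-1}$. Also
$A-A^{(1)}\in\cT_0$. So by \eqref{eq:succ}, $X_m$ is congruent modulo
$\cT_{2m}$ to
\[
Y=A^{(1)}H^{(0)}_{m-1}-\beta A^{(1)}H^{*(0)}_{m-1}+H^{*(0)}_{m-1}A^{(1)}.
\]
Since $Y^{(0)}=0$, we get $X^{(0)}_m=(X_m-Y)^{(0)}\in\cT_{2m}$.
\end{proof}

Consider the graded algebra $\gr\cT=\bigoplus_n\cT_n/\cT_{n-1}$. It is
generated by the images $f_i,x_m,x^*_m,h_m,h^*_m$ of $F_i,X_m,X^*_m,H_m,H^*_m$
in their assigned degrees. Let $\cX$ be the span of the $x_m$, let $\cX^*$ be
the span of the $x^*_m$, and let $\cH$ be the span of the $h_m$ and $h^*_m$.

\begin{lemma}\label{lem:exchange}
In $\gr\cT$ we have
\[
\cH\cX\subseteq\cX+\cX\cH,\qquad
\cX^*\cX\subseteq\cH+\cH\cH+\cX\cX^*.
\]
\end{lemma}

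\begin{proof}
By \eqref{eq:pair}, \eqref{eq:quad}, \eqref{eq:succ},
\begin{equation}\label{eq:rules}
\begin{aligned}
x_mx_0&=x_0x_m,& x^*_mx_0&=x_0x^*_m-h_m+h^*_m,\\
h_mx_0&=x_0h^*_m,& h^*_mx_0&=x_0(\beta h^*_m-h_m)+x_{m+1}.
\end{aligned}
\end{equation}
These four equations say that $k_mx_0=x_0\tilde k_m+r_m$, where
\begin{align*}
k_m&=\lambda_1x_m+\lambda_2x^*_m+\lambda_3h_m+\lambda_4h^*_m,\\
\tilde k_m&=\lambda_1x_m+\lambda_2x^*_m-\lambda_4h_m
+(\lambda_3+\beta\lambda_4)h^*_m,\\
r_m&=\lambda_4x_{m+1}-\lambda_2(h_m-h^*_m).
\end{align*}
Each coefficient in Proposition \ref{prop:comm} is a homogeneous relation, so
$[k_m,k_l]=0$ for all $m,l$. A linear substitution in the $\lambda_j$ then
gives $[\tilde k_m,\tilde k_l]=0$. We have
$k_mk_lx_0=x_0\tilde k_m\tilde k_l+r_m\tilde k_l+k_mr_l$. Subtracting the same
equation with $m,l$ exchanged, we obtain
\begin{equation}\label{eq:exchange}
k_mr_l-k_lr_m=r_l\tilde k_m-r_m\tilde k_l.
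\end{equation}

Let $p$ be one of the letters $h,h^*,x^*$. Put $J=\cX\cH$ in the first two
cases and $J=\cX\cX^*+\cH\cH$ in the third. In \eqref{eq:exchange} take the
coefficient of $\lambda_3\lambda_4$, $\lambda_4^2$, or $\lambda_2\lambda_4$,
respectively. The result is
\[
p_mx_{l+1}\equiv p_lx_{m+1}\pmod J.
\]
From $[k_m,k_l]=0$ we also have $[x_m,p_l]+[p_m,x_l]=0$, so
$p_mx_l\equiv p_lx_m\pmod J$ for all $m,l$. Together these congruences give
$p_mx_{l+1}\equiv p_{m+1}x_l$, and hence $p_mx_l\equiv p_{m+l}x_0\pmod J$.
Evaluating $p_{m+l}x_0$ by \eqref{eq:rules} yields both inclusions.
\end{proof}

\begin{proposition}\label{prop:span}
For $0\le i\le d$, the space $U_i$ is spanned by the vectors
\begin{equation}\label{eq:span}
X^{(1)}_{m_1}X^{(1)}_{m_2}\cdots X^{(1)}_{m_i}v\qquad(m_1,\ldots,m_i\geq0).
\end{equation}
\end{proposition}

\begin{proof}
The $\gr\cT$-module $\gr V=\bigoplus_n\cT_nv/\cT_{n-1}v$ is generated by the
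image $\bar v$ of $v$ in degree $0$. We show that
$W=\sum_{i\geq0}\cX^i\bar v$ is a submodule.

We have $X^*_mv\in\K v$, so $\cX^*\bar v=0$. We have $X_mv\in E^*_0V+E^*_1V$,
so $A^*X_mv$ is a linear combination of $v$ and $X_mv$. By \eqref{eq:N} the
same is true of $H_mv$ and $H^*_mv$. Hence $\cH\bar v=0$. By Lemma
\ref{lem:exchange} and induction on $i$ we now obtain
$\cH\cX^i\bar v\subseteq\cX^i\bar v$, and then
$\cX^*\cX^{i+1}\bar v\subseteq\cX^i\bar v$. By Lemma \ref{lem:lead}, $x_m$ is
also the image of $X^{(1)}_m$. So $f_j$ acts on $\cX^i\bar v$ as
$\delta_{i,j}$. Thus $W$ is a submodule, and $W=\gr V$.

It follows by induction on $n$ that $\cT_nv$ lies in the span of the vectors
\eqref{eq:span}, with $i$ arbitrary. These vectors therefore span $V$. Those
with $i$ factors lie in $U_i$, and the result follows.
\end{proof}

\section{The proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:A}]
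Let $\cC'$ be the algebra generated by the $X_m$. It is commutative by
Proposition \ref{prop:comm}. The vector $X_{m_1}\cdots X_{m_i}v$ differs from
\eqref{eq:span} by an element of $U_0+\cdots+U_{i-1}$. By Proposition
\ref{prop:span} and induction on $i$, the products of at most $i$ of the $X_m$,
applied to $v$, span $U_0+\cdots+U_i=[0^*]_i$. In particular $\cC'v=V$ and
$\cC_iv\supseteq[0^*]_i$. The reverse inclusion holds because the elements of
$\cW$ are $A^*$-tridiagonal. This proves (iii).

If $Y$ commutes with $\cC'$ and $Yv=0$, then $YV=\cC'Yv=0$. So the map
$Y\mapsto Yv$ is injective on the centralizer of $\cC'$ in $\End(V)$. It is
already surjective on $\cC'$, so this centralizer equals $\cC'$. By
Propositions \ref{prop:extend} and \ref{prop:comm}, the centralizer contains
$\cW$. Hence $\cC=\cC'$, and (i), (ii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Pick a nonzero $v'\in E^*_dV$. Apply Theorem \ref{thm:A} to $\Phi$ and
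$\Phi^\downarrow$, which have the same companion algebra. We get $P,P'\in\cC$
with $Pv=v'$ and $P'v'=v$. Then $P'Pv=v$, so $P'P=I$. By Theorem
\ref{thm:A}(ii), the elements of $\cC$ that send $E^*_0V$ into $E^*_dV$ are the
scalar multiples of $P$. Since $P$ is invertible and commutes with $A$, it acts
on the line $E_0V$ as a nonzero scalar. So exactly one multiple $S$ of $P$
satisfies \eqref{eq:S}, and $S$ is invertible. This also proves
(iv)$\Rightarrow$(i).

(i)$\Rightarrow$(ii): The map $Y$ is an invertible element of $\cC$. It
commutes with $\cW$, and hence with $A$, so it fixes $[0]$ and $[D]$. By
Theorem \ref{thm:A}(iii) for $\Phi$ and $\Phi^\downarrow$,
\[
Y[0^*]_i=Y\cC_iv=\cC_iYv=\cC_iv'=[D^*]_i\qquad(0\le i\le d).
\]

(ii)$\Rightarrow$(iii): Take intersections.

(iii)$\Rightarrow$(iv): We have $Y\in\cC$ by Theorem \ref{thm:A}(i). Also
$[0^*0]_0=E^*_0V$ and $[D^*0]_0=E^*_dV$.

Under (i) the map $Y$ is invertible, so each inclusion is an equality by
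comparing dimensions.
\end{proof}

\section{Some group commutators}

In this section we compare the switching elements of $\Phi$ and its relatives.
Write $S^*$, $S^\downarrow$, $S^\Downarrow$ for the switching elements of
$\Phi^*$, $\Phi^\downarrow$, $\Phi^\Downarrow$. Define
\[
\tau=\prod_{i=0}^{d-1}(A-\theta_iI),\qquad\eta=\prod_{i=1}^d(A-\theta_iI).
\]

\begin{lemma}\label{lem:relatives}
The eigenvalue of $S$ on $E_dV$ is
$\sigma=\tr(\eta E^*_0)/\tr(\tau E^*_0)$. Moreover $S^\downarrow=S^{-1}$ and
$S^\Downarrow=\sigma^{-1}S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the eigenvalue. The elements $\tau$ and $\eta$ are nonzero
multiples of $E_d$ and $E_0$, so $\tau S=\sigma\tau$ and $\eta S=\eta$. Their
difference is a polynomial in $A$ of degree less than $d$, and
$SE^*_0=E^*_dSE^*_0$. Hence $E^*_0(\tau-\eta)SE^*_0=0$, which gives
$\sigma\tr(\tau E^*_0)=\tr(\eta E^*_0)$. By Lemma \ref{lem:split},
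$E^*_0V\cap[0]_{d-1}=0$ and $E_dV\cap[D^*]_{d-1}=0$. So $E_dE^*_0$ and
$E^*_0E_d$ are nonzero. Since $\rho_d=1$, it follows that $E^*_0E_dE^*_0\neq0$,
and so $\tr(\tau E^*_0)\neq0$. The remaining assertions follow from the
uniqueness in Theorem \ref{thm:B}.
\end{proof}

\begin{theorem}\label{thm:commutator}
Let $s_i$ be the determinant of $S$ on $E_iV$, and let $s^*_i$ be the
determinant of $S^*$ on $E^*_iV$. The following hold.
\begin{itemize}
\item[\rm(i)] The maps
\[
S^*S^{-1}S^{*-1}S,\quad S^*SS^{*-1}S^{-1},\quad
S^{*-1}S^{-1}S^*S,\quad S^{*-1}SS^*S^{-1}
\]
fix $[0^*D]$, $[D^*D]$, $[0^*0]$, $[D^*0]$, respectively.
\item[\rm(ii)] For $0\le i\le d$, the determinant of $S^*S^{-1}S^{*-1}S$ on
$U_i$ equals both $s^*_i/s^*_{d-i}$ and $s_i/s_{d-i}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): By Theorem \ref{thm:B}, $S$ fixes $[0]$, $[D]$ and sends $[0^*]$ to
$[D^*]$. Dually, $S^*$ fixes $[0^*]$, $[D^*]$ and sends $[0]$ to $[D]$. So the
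first map fixes $[0^*]$ and $[D]$, and hence $[0^*D]$. The other three cases
are checked in the same way.

(ii): Identify $U_i$ with $[0^*]_i/[0^*]_{i-1}$. On this quotient $S^*$ has
determinant $s^*_i$. The action of $S^{-1}S^{*-1}S$ on it is conjugate, via
$S$, to the action of $S^{*-1}$ on $[D^*]_i/[D^*]_{i-1}\cong E^*_{d-i}V$. This
gives the first value. For the second, identify $U_i$ with
$[D]_{d-i}/[D]_{d-i-1}$ and use the factors $S^*S^{-1}S^{*-1}$ and $S$.
\end{proof}

For a Leonard pair these determinants are eigenvalues, and we recover
\cite[Theorem 11.7(i)]{NT:switch}.

\section{Representing $S$ as an orthogonal polynomial}

For a Leonard pair, $S$ is the last member of a sequence of orthogonal
polynomials in $A$ \cite[Theorem 6.6]{NT:switch}. In this section we give the
general version. By \cite[Theorem 1.4]{NT:structure}, $V$ carries a
nondegenerate symmetric bilinear form $\langle\,,\rangle$ for which $A$ and
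$A^*$ are self-adjoint. Let $\dagger$ denote the adjoint. The spaces $E^*_iV$
are mutually orthogonal, so $\langle v,v\rangle\neq0$.

\begin{theorem}\label{thm:orth}
Define $(Y,Y')=\tr(YY'E^*_0)$ for $Y,Y'\in\cC$, and put $\cC_{-1}=0$.
The following hold.
\begin{itemize}
\item[\rm(i)] Every element of $\cC$ is self-adjoint.
\item[\rm(ii)] The form $(\,,)$ is nondegenerate, and
$(\cC_i\cap\cC_{i-1}^\perp)v=E^*_iV$ for $0\le i\le d$.
\item[\rm(iii)] $S$ spans $\cC_{d-1}^\perp$.
\end{itemize}
\end{theorem}

\begin{proof}
(i): If $(X,X^*)$ is a companion pair, then so is $(X^\dagger,X^{*\dagger})$.
The map $\dagger$ fixes each element of $E^*_0\End(V)E^*_0=\K E^*_0$, and $X$
commutes with $A$. So the difference of the two pairs satisfies the hypothesis
of Proposition \ref{prop:vanish}. Hence $X^\dagger=X$. Now use the
commutativity of $\cC$.

(ii), (iii): By (i), $\langle Yv,Y'v\rangle=(Y,Y')\langle v,v\rangle$. The
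assertions follow from this and Theorem \ref{thm:A}.
\end{proof}

\begin{corollary}\label{cor:Gor}
The commutative algebra $\gr\cC=\bigoplus_{i=0}^d\cC_i/\cC_{i-1}$ is generated
in degree $1$ and is Gorenstein. Its Hilbert function is the shape
$\{\rho_i\}_{i=0}^d$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:A}, only the Gorenstein property needs proof. We show that
multiplication from degrees $i$ and $d-i$ into the one-dimensional degree $d$
is a perfect pairing. Let $Y\in\cC_i$ satisfy $Y\cC_{d-i}\subseteq\cC_{d-1}$.
Then $Y\cC_{d-i}v$ is orthogonal to $Sv$. By Theorem \ref{thm:orth}(i), $Yv$ is
orthogonal to $\cC_{d-i}Sv=E^*_iV+\cdots+E^*_dV$. So
$Yv\in E^*_0V+\cdots+E^*_{i-1}V$, and $Y\in\cC_{i-1}$.
\end{proof}

\section{Open problems}

We close with two questions about a sharp tridiagonal system.

\begin{problem}\label{prob:eig}
Express the characteristic polynomial of $S$ on $E_iV$ in terms of the
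parameter array of $\Phi$. Lemma \ref{lem:relatives} and \eqref{eq:S} settle the
cases $i=d$ and $i=0$.
\end{problem}

\begin{problem}
Decide whether $\gr\cC$ is always a complete intersection. If it is, then over
every field $\sum_i\rho_it^i$ is a product of polynomials of the form
$1+t+\cdots+t^n$.
\end{problem}

\begin{thebibliography}{99}
\small

\bibitem{BK} P.~Baseilhac, K.~Koizumi, A new (in)finite dimensional algebra for
quantum integrable models, Nuclear Phys.\ B 720 (2005) 325--347.

\bibitem{BS} P.~Baseilhac, K.~Shigechi, A new current algebra and the
reflection equation, Lett.\ Math.\ Phys.\ 92 (2010) 47--65.

\bibitem{BC} S.~Bockting-Conrad, Two commuting operators associated with a
tridiagonal pair, Linear Algebra Appl.\ 437 (2012); arXiv:1110.3434.

\bibitem{DG} L.~Dolan, M.~Grady, Conserved charges from self-duality,
Phys.\ Rev.\ D 25 (1982) 1587--1604.

\bibitem{ITT} T.~Ito, K.~Tanabe, P.~Terwilliger, Some algebra related to $P$-
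and $Q$-polynomial association schemes, in: Codes and Association Schemes
(Piscataway NJ, 1999), Amer.\ Math.\ Soc., 2001, pp.~167--192.

\bibitem{IT} T.~Ito, P.~Terwilliger, How to sharpen a tridiagonal pair,
J.\ Algebra Appl.\ 9 (2010); arXiv:0807.3990.

\bibitem{Lee} J.-H.~Lee, Some attractive bases for the Onsager Lie algebra,
arXiv:2611.28581.

\bibitem{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, Schubert calculus and
representations of the general linear group, J.\ Amer.\ Math.\ Soc.\ 22 (2009)
909--940.

\bibitem{NT:switch} K.~Nomura, P.~Terwilliger, The switching element for a
Leonard pair, Linear Algebra Appl.\ 428 (2008); arXiv:math/0608623.

\bibitem{NT:split} K.~Nomura, P.~Terwilliger, The split decomposition of a
tridiagonal pair, Linear Algebra Appl.\ 424 (2007); arXiv:math/0612460.

\bibitem{NT:structure} K.~Nomura, P.~Terwilliger, The structure of a
tridiagonal pair, Linear Algebra Appl.\ 429 (2008); arXiv:0802.1096.

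\bibitem{T:ACE} P.~Terwilliger, The alternating central extension of the
$q$-Onsager algebra, arXiv:2103.03028.

\bibitem{T:alt} P.~Terwilliger, Tridiagonal pairs, alternating elements, and
distance-regular graphs, arXiv:2207.07741.

\bibitem{Zhu} H.~Zhu, PBW bases and centralisers for the $q$-Onsager algebra,
arXiv:2607.10097.

\end{thebibliography}

\bigskip\noindent
{\bf Keywords.} Tridiagonal pair, Leonard pair, switching element, split
decomposition, Gorenstein algebra.

\noindent
{\bf 2020 Mathematics Subject Classification.} 15A21, 05E30, 17B37, 13H10.

\end{document}
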